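\documentclass[a4paper,oneside,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{enumerate}
\usepackage{geometry}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathbf{A}}
\DeclareMathOperator{\ed}{ed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Optimal recovery of strings from edit distance queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A string $x$ of length at most $n$ over $k$ letters is hidden. We may name any string $y$ and are told the edit distance between $x$ and $y$. How many such queries does it take to find $x$? For binary strings, the best known solution uses $n+2$ queries, while counting gives a lower bound of $\Omega(n/\log n)$.

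We show that the adaptive query complexity is $\Theta(n\log k/\log n)$ for all $n,k\geq 2$, and that queries of length at most $n$ are enough when $k\leq n$. The proof builds on Martinsson's method for Mastermind, in which a game is split into a sum of smaller games that are then played simultaneously. Edit distance is not a sum over positions, and our main work is to make it into one after learning a small amount about $x$. We also show that $kn+1$ non-adaptive queries suffice without any extra letter. For binary strings, this improves the quadratic bound of Hu, Li, Woodruff, Zhang and Zhang to $2n+1$, which is optimal up to a logarithmic factor.
\end{abstract}

\section{Introduction}

In 2009, Goodrich \cite{Goo} pointed out a weakness of protocols for private string comparison. Even if a protocol reveals nothing but a similarity score, a party who may run it repeatedly can play Mastermind against the other party's string, and eventually learn all of it. The number of comparisons this takes depends on the score.

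For Hamming distance, the answer is known up to constant factors. With two letters the problem amounts to coin-weighing with a spring scale, where $\Theta(n/\log n)$ queries are optimal for strings of length $n$, by the work of Erd\H{o}s and R\'enyi \cite{ER}, Lindstr\"om \cite{Lin} and Cantor and Mills \cite{CM}. With $k$ letters it is black-peg Mastermind. Following work of Chv\'atal \cite{Chv}, Doerr, Doerr, Sp\"ohel and Thomas \cite{DDST}, and Martinsson and Su \cite{MS}, its deterministic query complexity was shown by Martinsson \cite{Mar} to be
$$\Theta\left(n\frac{\log k}{\log n}+k\right).$$
The denominator reflects that an answer can carry about $\log n$ bits, and that good strategies make use of a constant fraction of them.

Texts and genomes are, however, more often compared by their \emph{edit distance} $\ed(x,y)$, the least number of insertions, deletions and substitutions of single letters that turn $x$ into $y$. We consider the corresponding game. Codemaker hides a string $x$ of length at most $n$ over the alphabet $[k]=\{1,\dots,k\}$. Codebreaker submits strings $y$ over the same alphabet, and receives $\ed(x,y)$ for each. A solution is \emph{adaptive} if queries may depend on earlier answers, and \emph{static} if they are all fixed in advance. For a given $y$, the distance to a string of length $n$ takes at most $n+1$ values. Hence any solution needs
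\begin{equation}\label{eq:lb}
T\geq \frac{n\log k}{\log (n+1)}
\end{equation}
queries.

Known solutions are a logarithmic factor away from this. The edit distance tells whether $y$ is a subsequence of $x$, so a result of Skiena and Sundaram \cite{SS} on subsequence queries gives an adaptive solution of length $\OO(n\log k+k)$. For the related score given by the longest common subsequence, Goodrich \cite{Goo} used $(n+1)k$ queries. A systematic study was begun by Hu, Li, Woodruff, Zhang and Zhang \cite{HLWZZ}, who consider binary strings and queries of length $\OO(n)$. They give an adaptive solution with $n+2$ queries, and a faster one for strings with few runs. The lower bound they state is of the form \eqref{eq:lb}, and they leave the efficient treatment of large alphabets for future research.

In the static case, the gap is much wider. Ruth and Lladser \cite{RL} gave a solution with $\OO(kn^2)$ queries, and the bound in \cite{HLWZZ} for binary strings is $(n^2+3n)/2$. The latter paper also shows that $n+1$ static queries suffice if Codebreaker may use an extra letter that cannot occur in $x$. Without such a letter, the complexity was left anywhere between $n/\log n$ and $n^2$.

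The reason that results on Mastermind do not carry over is that Hamming distance is a sum over positions, and edit distance is not. The strings $1212\dots12$ and $2121\dots21$ differ everywhere, yet have edit distance two. If we put many independent questions into different parts of a query, then the best alignment may shift one string against the other, and the answer need not be the sum of the answers we wanted.

In this paper, we show that this difficulty costs only a constant factor. Our starting point is the key idea of \cite{Mar}. Instead of designing informative queries directly, one looks for a cheap way to split the game into a sum of smaller games, using questions with small answers. A general scheme then packs these questions together, including questions from different levels of the recursion. We give two ways of splitting the edit distance game. The first one learns a few aperiodic stretches of $x$, across which optimal alignments cannot stay shifted. The second one sets aside the letters for which a shift could matter, and plays a Mastermind-like game on the others. Together, they determine the adaptive query complexity for all parameters.

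\begin{theorem}\label{thm:main}
For all $n,k\geq 2$, a string of length at most $n$ over $k$ letters can be recovered deterministically with $\OO(n\log k/\log n)$ adaptive edit distance queries, and this is optimal up to a constant factor. The queries have length at most $n$ if $k\leq n$, and at most $kn$ otherwise.
\end{theorem}

To our knowledge, this is the first solution with $o(n)$ queries for any alphabet. The main step is the following statement, which says that Mastermind keeps its upper bound when the black pegs are replaced by the edit distance.

\begin{theorem}\label{thm:mm}
For all $n\geq 1$ and $k\geq 2$, a string in $[k]^n$ can be recovered with
$$\OO\left(n\frac{\log k}{\log(n+1)}+k\right)$$
adaptive edit distance queries, all of which belong to $[k]^n$.
\end{theorem}

By a separate and much shorter argument, we also remove the need for an extra letter in static solutions.

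\begin{theorem}\label{thm:static}
For all $n\geq1$ and $k\geq 2$, there are $kn+1$ strings over $[k]$, each of length at most $(2k-1)n$, whose edit distances to $x$ determine any string $x$ of length at most $n$ over $[k]$.
\end{theorem}

In the setting of \cite{HLWZZ}, this gives $2n+1$ binary queries of length at most $3n$, and so narrows the static gap to a factor $\OO(\log n)$.

Section \ref{sec:framework} sets up notation, recalls what we need from \cite{Mar}, and states our two technical results, Theorems \ref{thm:separate} and \ref{thm:census}. The three theorems above are derived in Section \ref{sec:applications}. The technical results are proved in Sections \ref{sec:separate} and \ref{sec:census}, and Section \ref{sec:conclusion} lists some questions that remain.

\section{Query games and alignments}\label{sec:framework}

All logarithms are in base two, and all implicit constants are absolute. We first recall the language of \cite{Mar}, in the special case that we need.

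A \emph{query game} consists of a set $Q$ of queries and a non-empty set of functions $f:Q\to\mathbb{Z}$, the \emph{codewords}. The set $Q$ contains a zero-query, on which every codeword vanishes. A \emph{solution} is an adaptive strategy that identifies a hidden codeword from its values on the chosen queries. In the \emph{sum} of $r$ games, one codeword $f_j$ is hidden in each game, a query is a tuple $(q_1,\dots,q_r)$, and the answer is $\sum_j f_j(q_j)$. A strategy is \emph{bounded} if its $t$-th answer is guaranteed to lie in $[0,b(t)]$, where $b(t)$ is determined by the earlier answers. It has \emph{weight} at most $w$ if $\sum_t\log(b(t)+1)^2\leq w$ for every hidden codeword.

\begin{theorem}[Martinsson {\cite[Theorem 2.6 and Proposition 3.2]{Mar}}]\label{thm:mar}
Let $\alpha\geq 1$.
\begin{enumerate}[(i)]
\item Let $\A_1,\A_2,\dots$ be sets of query games. Suppose that every game in $\A_1$ has a bounded solution of weight at most $\alpha$. Suppose also that, for $r\geq2$, every game in $\A_r$ has a bounded strategy of weight at most $\alpha r$, after which the remaining codewords form the sum of a game in $\A_{\lceil r/2\rceil}$ and a game in $\A_{\lfloor r/2\rfloor}$. Then every game in $\A_r$ can be solved in $\OO(\alpha r)$ queries.
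\item A sum of $r$ games, each with a bounded solution of weight at most $\alpha$, can be solved in $\OO(\alpha r/\log(r+1))$ queries.
\end{enumerate}
\end{theorem}

For alphabets with more than $n$ letters, we will also use a result on coin-weighing.

\begin{theorem}[\cite{GK,Bsh}, see also {\cite[Proposition 3.4]{Mar}}]\label{thm:coins}
Suppose that $k$ coins have unknown non-negative integer weights with known sum $W\geq1$. The weights can be determined by $\OO\left(\max(1,\log(k/W))\,W/\log(W+1)\right)$ adaptive weighings of subsets.
\end{theorem}

We next turn to strings. For an interval $I$ of positions, $x[I]$ denotes the corresponding substring of $x$. The number of occurrences of a letter $c$ in $x$ is denoted by $N_c(x)$.

An \emph{alignment} of $x$ and $y$ is a lattice path from $(0,0)$ to $(|x|,|y|)$ with steps $(1,0)$, $(0,1)$ and $(1,1)$. A diagonal step ending in $(i,j)$ is a \emph{match} if $x_i=y_j$. Matches cost nothing, all other steps cost one, and $\ed(x,y)$ is the least cost of an alignment. We will use the standard fact that the edit distance does not change when a common prefix or a common suffix is removed.

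Suppose that $|x|=|y|$. An alignment then has the same number $t$ of steps $(1,0)$ and $(0,1)$, which we call its \emph{slack}. All its vertices $(i,j)$ satisfy $|i-j|\leq t$. If it has $\mu$ matches, then its cost is $|x|-(\mu-t)$. It is therefore convenient to work with the \emph{score}
$$s(x,y):=|x|-\ed(x,y)=\max\,(\mu-t),$$
where the maximum is over all alignments. The only alignment with slack zero is the main diagonal, so $s(x,y)$ is at least the number of positions in which $x$ and $y$ agree. For any letter $z$, an alignment having $\nu$ matches on letters other than $z$ satisfies
\begin{equation}\label{eq:matches}
\mu\leq N_z(x)+\nu .
\end{equation}

Here are two situations in which the score is easy to interpret. They extend, respectively, the single-position test in \cite[Theorem 4.4]{HLWZZ} and the formula for strings with two runs in \cite{RL}.

\begin{lemma}\label{lem:test}
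Let $|x|=|y|$, let $z$ be a letter, and let $p$ be the number of positions with $y_i\neq z$. Then $s(x,y)\leq N_z(x)+p$. Equality holds if and only if $x_i=y_i$ for every $i$ such that $x_i=z$ or $y_i\neq z$.
\end{lemma}
\begin{proof}
We have $\nu\leq p$, so the inequality follows from \eqref{eq:matches}. Equality requires an alignment with $t=0$ and $\mu=N_z(x)+p$. This alignment is the main diagonal, which has that many matches exactly under the stated condition.
\end{proof}

\begin{lemma}\label{lem:count}
Let $c\neq z$ be letters and let $I$ be an interval of positions of $x$. Define $y$, with $|y|=|x|$, by $y_i=c$ if $i\in I$ and $x_i\neq z$, and by $y_i=z$ otherwise. Then $s(x,y)=N_z(x)+N_c(x[I])$.
\end{lemma}
\begin{proof}
The main diagonal attains this value. For the converse, write $I=[a,b]$, take an alignment with slack $t$, and let $(i,a-1)$ and $(i',b)$ be vertices on it. All matches on $c$ lie between these vertices, so they use positions $i+1,\dots,i'$ of $x$. Their number is thus at most
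$$N_c(x[I])+\max(0,a-1-i)+\max(0,i'-b).$$
The path has at least $a-1-i$ steps $(0,1)$ before the first vertex, and at least $i'-b$ such steps after the second one. So the last two terms add up to at most $t$, and the lemma follows from \eqref{eq:matches}.
\end{proof}

Now let $x\in[k]^n$ be hidden, with $n$ known. A \emph{guess} is a query in $[k]^n$. The lemmas give Codebreaker two basic operations.

\begin{itemize}
\item \emph{Equality tests.} Guessing $z^n$ reveals $N_z(x)$. Given an interval $I$ and a string $w$ of length $|I|$, guess the string that is $w$ on $I$ and $z$ elsewhere. By Lemma \ref{lem:test}, the score attains its upper bound if $x[I]=w$. Conversely, if it does, then $x[I]$ agrees with $w$ wherever $w$ is not $z$. Doing this for $z=1$ and $z=2$, we decide whether $x[I]=w$ with $\OO(1)$ guesses.
\item \emph{Counts.} Once the positions of the letter $1$ in $x$ are known, Lemma \ref{lem:count} with $z=1$ gives $N_c(x[I])$, for any letter $c$ and interval $I$, with one guess.
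\end{itemize}

Equality tests alone find $x$ in $\OO(nk)$ guesses, which proves Theorem \ref{thm:mm} for bounded $n$. Whenever we discuss guesses below, we may therefore assume that $n$ is larger than a suitable constant. We put
$$m:=\lfloor n^{1/20}\rfloor\qquad\text{and}\qquad L:=m^5.$$
A \emph{chunking} is a partition of $[n]$ into intervals of length at most $L$, called \emph{chunks}.

Our first technical result says that, after a small number of guesses, the edit distance becomes a sum of up to $m$ terms. This is so for all guesses that make a limited change to a constant background.

\begin{theorem}\label{thm:separate}
Suppose that we are given a chunking and, for each chunk, a list of at most $L$ letters that includes all letters of $x$ in that chunk. With $\OO(n^{9/10})$ guesses, we can find disjoint intervals $G_1,\dots,G_r$, called \emph{gaps}, and determine $x$ outside them, in such a way that the following holds.
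\begin{enumerate}[(i)]
\item We have $r\leq m$, and each gap is a union of chunks and has length at most $\lceil n/m\rceil$.
\item Let $z$ be a letter. If $y\in[k]^n$ agrees with $x$ outside the gaps, and has at most $L$ letters other than $z$ in each gap, then
$$\ed(x,y)=\sum_{j=1}^r\ed(x[G_j],y[G_j]).$$
\end{enumerate}
\end{theorem}

For small alphabets, the lists can simply contain all letters. For large alphabets, they are supplied by our second technical result.

\begin{theorem}\label{thm:census}
With $\OO(n+k)$ guesses, we can find a chunking and determine $N_c(x[C])$ for every chunk $C$ and every letter $c$.
\end{theorem}

\section{Applications}\label{sec:applications}

We now derive the results stated in the introduction. The first two rest on Theorems \ref{thm:separate} and \ref{thm:census}, while the static solution is independent of them.

\subsection{Mastermind with edit distance feedback}

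Suppose that gaps $G_1,\dots,G_r$ have been found as in Theorem \ref{thm:separate}, and fix a letter $z$. For a string $v$ of length $|G_j|$ with at most $L$ letters other than $z$, put
$$f_j(v):=s(x[G_j],v)-N_z(x[G_j]).$$
Note that $f_j$ vanishes on the constant string $z\dots z$. Given such strings $v_1,\dots,v_r$, let $y$ be the guess obtained from $x$ by writing $v_j$ in $G_j$ for every $j$. Let $y^0$ be the guess obtained by filling all gaps with $z$. We know enough about $x$ to form both guesses, and by Theorem \ref{thm:separate},
\begin{equation}\label{eq:sum}
\ed(x,y^0)-\ed(x,y)=\sum_{j=1}^r f_j(v_j).
\end{equation}
So, after guessing $y^0$ once, we can play a sum of $r$ games at the price of one guess per query. We do this twice. The first time, we find the positions of one letter, which can then serve as a blank.

\begin{claim}\label{claim:blank}
Given the gaps, the positions of the letter $1$ in $x$ can be found with $\OO(n/\log n)$ guesses.
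\end{claim}
\begin{proof}
Take $z=2$. For $i\in G_j$, let $v^i$ be the string on $G_j$ with $1$ at position $i$ and $2$ elsewhere. Changing one letter changes an edit distance by at most one, so $f_j(v^i)\in\{-1,0,1\}$. By Lemma \ref{lem:test}, the value is $1$ if and only if $x_i=1$.

Consider the game whose non-zero queries are the positions $i\in G_j$, with answers $f_j(v^i)+1\in\{0,1,2\}$. Asking all of them is a bounded solution of weight at most $3\lceil n/m\rceil$. A query in the sum of these games is answered by \eqref{eq:sum}, after adding the number of its non-zero coordinates. By Theorem \ref{thm:mar}(ii), the sum can be solved in $\OO((n/m)\cdot m/\log m)=\OO(n/\log n)$ guesses.
\end{proof}

\begin{claim}\label{claim:finish}
Given the gaps, the positions of the letter $1$, and the numbers $N_c(x[C])$ for all chunks $C$ and letters $c$, the string $x$ can be found with $\OO(n\log k/\log n)$ guesses.
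\end{claim}
\begin{proof}
Take $z=1$. For a letter $c\neq1$ and an interval $I$ inside a chunk of $G_j$, let $v^{c,I}$ be the string on $G_j$ that is $c$ on the positions $i\in I$ with $x_i\neq1$, and $1$ elsewhere. It has at most $L$ letters other than $1$. Lemma \ref{lem:count}, applied to $x[G_j]$, gives
$$f_j(v^{c,I})=N_c(x[I]).$$
Consider the game whose non-zero queries are the pairs $(c,I)$, and whose codewords come from the strings on $G_j$ that are consistent with the given information. We show that it has a bounded solution of weight $\OO(|G_j|\log k)$.

Fix a chunk $C$ in $G_j$ and a letter $c\neq 1$ that occurs $a_c\geq1$ times in it. We locate these occurrences by repeated bisection, starting from $C$. Whenever an interval of length at least two is known to contain exactly $b\geq1$ occurrences, we ask for the number in its left half, and use $b$ as the bound. At depth $h$, there are at most $\min(2^h,a_c)$ such intervals, and their bounds add up to at most $a_c$. As $\log(b+1)^2=\OO(\sqrt b)$, the Cauchy--Schwarz inequality shows that the weight at depth $h$ is
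$$\OO\left(\sqrt{a_c\min(2^h,a_c)}\right).$$
Summing over $0\leq h<\lceil\log|C|\rceil$ gives $\OO(a_c+a_c\log(|C|/a_c))$. A distribution on $k$ letters has entropy at most $\log k$, so $\sum_c a_c\log(|C|/a_c)\leq|C|\log k$. Thus the chunk $C$ contributes weight $\OO(|C|\log k)$, as required.

By \eqref{eq:sum} and Theorem \ref{thm:mar}(ii) with $\alpha=\OO((n/m)\log k)$, all gaps can be determined with $\OO(n\log k/\log m)$ guesses.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mm}]
Suppose first that $k\leq m$. Divide $[n]$ into $\lceil n/L\rceil$ chunks, and let every list be $[k]$. Apply Theorem \ref{thm:separate} and then Claim \ref{claim:blank}. Counts are now available, so $k\lceil n/L\rceil=\OO(n/m^4)$ guesses give $N_c(x[C])$ for all $c$ and $C$. Claim \ref{claim:finish} then finds $x$. The total number of guesses is $\OO(n\log k/\log n)$.

Suppose next that $k>m$, so that $n=\OO(n\log k/\log n)$. Apply Theorem \ref{thm:census}. This tells us which letters occur in each chunk, and there are at most $L$ of them. We can therefore apply Theorem \ref{thm:separate}, Claim \ref{claim:blank} and Claim \ref{claim:finish}, in this order. The total is $\OO(n\log k/\log n+k)$.
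\end{proof}

\subsection{Unknown length and arbitrary alphabets}

The term $k$ in Theorem \ref{thm:mm} matters only when most letters are absent from $x$. Longer queries allow us to discard those letters quickly.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For the lower bound, note that if $|x|=n$, then $\ed(x,y)$ lies between $\max(n,|y|)-\min(n,|y|)$ and $\max(n,|y|)$. A strategy with $T$ queries thus has at most $(n+1)^T$ outcomes on the $k^n$ strings of length $n$, which gives \eqref{eq:lb}.

For the upper bound, we first query the empty string to learn $\ell:=|x|$. We may assume that $\ell\geq1$. If $k\leq n$, then Theorem \ref{thm:mm} finds $x$ with $\OO(\ell\log k/\log(\ell+1)+k)$ queries of length $\ell$. Both terms are $\OO(n\log k/\log n)$, since $u/\log(u+1)$ is increasing in $u$.

Let $k>n$. For a non-empty set $S\subseteq[k]$, let $w$ list the letters of $S$ once each, and put $y:=w^\ell$. Every letter of $y$ that is not in a match costs one, and there are at most $\sum_{c\in S}N_c(x)$ matches. Aligning $x_i$ with a suitable letter in the $i$-th copy of $w$ shows that this bound is attained, so
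$$\ed(x,y)=|y|-\sum_{c\in S}N_c(x).$$
We can thus weigh any subset of $k$ coins with weights $N_1(x),\dots,N_k(x)$. By Theorem \ref{thm:coins}, these weights can be found with $\OO(\ell\log k/\log(\ell+1))$ queries. At most $\ell$ letters occur in $x$, and Theorem \ref{thm:mm}, applied to an alphabet of size $\max(\ell,2)$ containing them, finds $x$ with $\OO(\ell)$ further queries.
\end{proof}

\subsection{Static solutions}

The quadratic solution in \cite{RL} spends a separate set of queries on each possible length of $x$. To avoid this, we compare $x$ with a periodic string that is long enough for all lengths at once. Embeddings into periodic strings are a familiar tool, for instance in DNA synthesis \cite{LLR}.

Let $U:=12\dots k$, and let $U_c$ be $U$ with the letter $c$ removed. Cut $x$ into maximal strictly increasing substrings, which we call its \emph{ascents}. Let $\rho(i)$ be the index of the ascent that contains position $i$. A string is a subsequence of $U^r$ if and only if it has at most $r$ ascents. Moreover, inserting a letter into a string increases the number of ascents by at most one, since we cannot have both $a<b$ and $a\geq c\geq b$.

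\begin{proposition}\label{prop:static}
Let $|x|\leq n$, $c\in[k]$ and $r\geq0$, and put $y:=U^r\,(U_c)^n$. Then
$$\ed(x,y)=|y|-|x|+e(c,r),\qquad\text{where}\quad e(c,r):=|\{i: x_i=c,\ \rho(i)>r\}|.$$
\end{proposition}
\begin{proof}
Match the first $r$ ascents of $x$ into $U^r$. Align each remaining letter of $x$ with a letter in its own copy of $U_c$, using a match unless the letter is $c$. This alignment has the stated cost.

Conversely, an alignment with $\mu$ matches costs at least $|y|-\mu$. So it suffices to show that at least $e(c,r)$ letters of $x$ are unmatched. This is clear if no occurrence of $c$ after the first $r$ ascents is matched. Otherwise, let $i$ be the last matched occurrence of $c$, and let $g$ be the number of unmatched letters among $x_1,\dots,x_i$. As $c$ does not occur in $U_c$, the matched letters among $x_1,\dots,x_i$ form a subsequence of $U^r$. Inserting the other $g$ letters shows that $\rho(i)\leq r+g$. Each ascent contains $c$ at most once, so at most $g$ of the positions counted by $e(c,r)$ lie in $[1,i]$. Those after $i$ are all unmatched, by the choice of $i$.
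\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:static}]
Query the empty string, and the strings $U^r(U_c)^n$ for all $c\in[k]$ and $0\leq r\leq n-1$. The answers give $|x|$ and these values of $e(c,r)$, and we know that $e(c,n)=0$. The letter $c$ belongs to the $r$-th ascent if and only if $e(c,r-1)-e(c,r)=1$. An ascent is determined by its set of letters, so this determines $x$.
\end{proof}

\section{Proof of Theorem \ref{thm:separate}}\label{sec:separate}

The guesses in Theorem \ref{thm:separate} have optimal alignments of small slack. This does not by itself separate the gaps, as a single small shift could change the answers in all of them. To prevent that, we copy into the guess stretches of $x$ that are expensive to cross with a shift. Aperiodic substrings are used in a similar way in algorithms for bounded edit distance, see \cite{DGHKS,CKW}. Here we must also find such stretches with few guesses. They may have to be very long, but only where $x$ is periodic, and periodic parts are cheap to learn. The last observation is known for other kinds of string queries \cite{AAGM}.

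Put $K:=2mL$. A string $w$ has \emph{period} $\delta\geq1$ if $w_i=w_{i+\delta}$ whenever both sides are defined.

\begin{definition}
A string is \emph{aperiodic} if it has no period in $\{1,\dots,K\}$. An \emph{anchor} is a concatenation of $2K+3$ aperiodic strings, called its \emph{pieces}.
\end{definition}

Note that an aperiodic string has length greater than $K$.

\begin{lemma}\label{lem:anchor}
Let $x,y\in[k]^n$, and suppose that $x[V]=y[V]$ is an anchor for some interval $V$. Then every optimal alignment of slack at most $K$ has a vertex $(i,i)$ with $i\in V$.
\end{lemma}
\begin{proof}
Write $V=[a,b]$. Let $u$ be the first vertex of the alignment with both coordinates at least $a-1$, and let $v$ be the last vertex with both coordinates at most $b$. By the bound on the slack, the coordinates of $u$ lie in $[a-1,a-1+K]$, and those of $v$ lie in $[b-K,b]$. As $|V|\geq2K$, we can go from $u$ to $v$ by taking at most $K$ steps to the main diagonal, following it for free, and taking at most $K$ further steps. The alignment is optimal, so its part between $u$ and $v$ costs at most $2K$.

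Consider a piece other than the first and the last one, and let it occupy the positions $[p,q]$. Associate with it the subpath from the last vertex with first coordinate $p-1$ to the first vertex with first coordinate $q$. These $2K+1$ subpaths have no steps in common. They all lie between $u$ and $v$, because the first and the last piece are longer than $K$. Hence one of them consists of matches only.

For this piece, there is a $\delta$ with $|\delta|\leq K$ such that the subpath runs through the vertices $(i,i+\delta)$, and $x_i=y_{i+\delta}$, for all $i\in[p,q]$. Since $x$ and $y$ agree on $[p,q]$, we get $x_i=x_{i+\delta}$ whenever both $i$ and $i+\delta$ lie in $[p,q]$. The piece is aperiodic, so $\delta=0$, and $(p,p)$ is a vertex of the alignment.
\end{proof}

We next show that anchors can be found at a cost that does not depend on their length.

\begin{claim}\label{claim:read}
Given the lists in Theorem \ref{thm:separate} and a position $p$, we can use $\OO(K^2L)$ guesses to determine $x$ on an interval $[p,q]$ such that $x[[p,q]]$ is an anchor or $q=n$.
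\end{claim}
\begin{proof}
Any single letter of $x$ can be read with $\OO(L)$ guesses, by making an equality test for each letter on the relevant list. We show how to find one aperiodic piece starting at $p$, or else reach the end of $x$, with $\OO(KL)$ guesses. Repeating this at most $2K+3$ times, each time from the first position after the previous piece, proves the claim.

Read the $K$ letters starting at $p$, and stop if this reaches position $n$. For $\delta\in[K]$, let $e_\delta\leq n$ be maximal such that $x_p\dots x_{e_\delta}$ has period $\delta$. A string with period $\delta$ is determined by its length and its first $\delta$ letters. So $e_\delta$ can be found by binary search, with $\OO(\log n)$ equality tests. We now know $x$ on $[p,e]$, where $e:=\max_\delta e_\delta$. If $e=n$, we stop. Otherwise we read $x_{e+1}$, and $x_p\dots x_{e+1}$ is aperiodic by the choice of $e$. This takes $\OO(KL+K\log n)=\OO(KL)$ guesses.
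\end{proof}

To construct the gaps, apply Claim \ref{claim:read} at each of the positions $p_j:=\lceil jn/m\rceil$, for $1\leq j\leq m-1$. Extend each resulting interval to a union of chunks, by reading at most $2L$ more letters. The number of guesses is
$$\OO(mK^2L+mL^2)=\OO(m^3L^3)=\OO(m^{18})=\OO(n^{9/10}).$$
Let $W$ be the union of the extended intervals, which may overlap. Call the maximal intervals of $W$ \emph{walls}, and let the gaps be the maximal intervals of $[n]\setminus W$. There are at most $m-1$ walls, and hence at most $m$ gaps. No gap contains any $p_j$, so each has length at most $\lceil n/m\rceil$. This proves (i). Observe also that a wall lying between two gaps does not contain position $n$, and so it contains an anchor.

For (ii), let $z$ and $y$ be as in the statement, and let $w$ be the number of positions $i\in W$ with $x_i\neq z$. The string $y$ has at most $w+mL$ letters other than $z$. By \eqref{eq:matches}, every alignment thus has
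$$\mu\leq N_z(x)+w+mL.$$
On the other hand, $x$ and $y$ agree in those $w$ positions, and in all but at most $mL$ of the positions where $x_i=z$. Therefore $s(x,y)\geq N_z(x)+w-mL$. It follows that an optimal alignment has slack $t=\mu-s(x,y)\leq 2mL=K$.

Fix an optimal alignment. By Lemma \ref{lem:anchor}, it has a vertex $(i,i)$ in every wall that lies between two gaps. Cutting at these vertices, we obtain
$$\ed(x,y)=\sum_{j=1}^r\ed(x[S_j],y[S_j]),$$
where $S_1,\dots,S_r$ are intervals that partition $[n]$, with $G_j\subseteq S_j$. (If $r=0$, then $y=x$ and there is nothing to prove.) The strings $x$ and $y$ agree on $S_j\setminus G_j$. Removing the common prefix and suffix in each term gives (ii). \qed

\section{Proof of Theorem \ref{thm:census}}\label{sec:census}

When $k$ is close to $n$, we cannot afford to look for anchors right away, since reading a single letter may take $\Omega(n)$ equality tests. We use instead that most letters are then rare. A guess built from a few rare letters cannot gain enough matches to pay for a long shift. A short shift, in turn, only affects letters that occur near the places where the guess changes from one letter to the next. Once the frequent letters and these borderline letters are put aside, the score is the same as in Mastermind.

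The game that remains is the following. For integers $r,\alpha\geq1$, let $\A_r^\alpha$ be the set of games of this form. A finite set $\Gamma$ of letters is given, together with totals $(n_c)_{c\in\Gamma}$. The codewords are the non-negative integer matrices $(a_{i,c})_{i\in[r],c\in\Gamma}$ whose row sums are at most $\alpha$ and whose column sums are the $n_c$. A query is a map $\gamma:[r]\to\Gamma\cup\{0\}$, and its answer is
$$\sum_{i:\gamma(i)\neq0}a_{i,\gamma(i)}.$$
The next statement is proved in the same way as the Mastermind bound in \cite{Mar}. It needs the full strength of Theorem \ref{thm:mar}(i), as treating the levels of the recursion one at a time would lose a factor $\log\log r$.

\begin{claim}\label{claim:matrix}
Every game in $\A_r^\alpha$ can be solved in $\OO(\alpha r)$ queries.
\end{claim}
\begin{proof}
A game in $\A_1^\alpha$ has only one codeword. Let $r\geq2$. For each $c$ with $n_c\geq1$, make the query that is $c$ on the first $\lceil r/2\rceil$ rows and $0$ on the others. Its answer lies in $[0,n_c]$, so this strategy has weight
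$$\sum_c\log(n_c+1)^2\leq 2\sum_c n_c\leq2\alpha r.$$
Afterwards, the column sums of both halves of the matrix are known. What remains is the sum of a game in $\A^\alpha_{\lceil r/2\rceil}$ and a game in $\A^\alpha_{\lfloor r/2\rfloor}$, and Theorem \ref{thm:mar}(i) applies.
\end{proof}

We begin by finding the set $Z$ of positions of the letter $1$, with $n$ equality tests. From here on, counts are available. The main step is to refine one interval.

\begin{lemma}\label{lem:refine}
Let $J$ be an interval with $|J|\geq L$, partitioned into intervals $J_1,\dots,J_m$ of length at most $\lceil|J|/m\rceil$. If $Z$ and all numbers $N_c(x[J])$ are known, then all numbers $N_c(x[J_i])$ can be found with $\OO(|J|)$ guesses.
\end{lemma}
\begin{proof}
We only need to consider letters $c\neq1$ that occur in $x[J]$, and there are at most $|J|$ of them. We divide them into three classes.

Let $J^+$ be the interval of positions at distance at most $|J|$ from $J$. Find $N_c(x[J^+])$ for each letter $c$, with one count each, and call $c$ \emph{frequent} if this number is at least $m$. There are at most $3|J|/m$ frequent letters.

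Let $B$ be the set of positions at distance at most $m^2$ from an endpoint of one of $J_1,\dots,J_m$, so that $|B|\leq 6m^3$. For each letter $c$, guess the string that is $c$ on $B\setminus Z$ and $1$ elsewhere. Call $c$ \emph{borderline} if the score exceeds $N_1(x)$. The main diagonal shows that every letter occurring in $B$ is borderline. Conversely, let $c$ be borderline, and take an optimal alignment with slack $t$ and with $\nu$ matches on $c$. By \eqref{eq:matches}, we have $t<\nu\leq|B|$. So $c$ occurs in $x$ at distance at most $7m^3$ from one of the at most $2m$ endpoints. Hence there are $\OO(m^4)$ borderline letters.

For each frequent or borderline letter, we make $m$ counts, one for every $J_i$. This takes $\OO(|J|+m^5)=\OO(|J|)$ guesses.

Let $\Gamma$ be the set of remaining letters. Given $\gamma:[m]\to\Gamma\cup\{0\}$, let $y$ be the guess that is $\gamma(i)$ on $J_i\setminus Z$ for every $i$ with $\gamma(i)\neq0$, and $1$ elsewhere. We claim that
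\begin{equation}\label{eq:hamming}
s(x,y)=N_1(x)+\sum_{i:\gamma(i)\neq0}N_{\gamma(i)}(x[J_i]).
\end{equation}
The main diagonal attains the right-hand side. For the converse, take an optimal alignment with slack $t$ and with $\nu$ matches on letters other than $1$. Since $s(x,y)\geq N_1(x)$, it follows from \eqref{eq:matches} that $t\leq\nu$. These $\nu$ matches use positions of $y$ in $J$. So $t\leq\nu\leq|J|$, and they use positions of $x$ in $J^+$. They involve at most $m$ different letters, none of which is frequent. This improves the bound to $t\leq\nu\leq m^2$.

Now consider one of these matches, say between $x_p$ and $y_q$ with $q\in J_i$. We have $|p-q|\leq m^2$. Also $p\notin B$, because $x_p=\gamma(i)$ is not borderline. Hence $p\in J_i$. It follows that $\nu$ is at most the sum in \eqref{eq:hamming}, and the claim follows from \eqref{eq:matches}.

By \eqref{eq:hamming}, one guess answers any query about the matrix $a_{i,c}:=N_c(x[J_i])$, where $c\in\Gamma$. Its column sums are known, and its row sums are at most $\alpha:=\lceil|J|/m\rceil$. By Claim \ref{claim:matrix}, it can be determined with $\OO(\alpha m)=\OO(|J|)$ guesses.
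\end{proof}

To finish the proof of Theorem \ref{thm:census}, we find $N_c(x)$ for all letters with $k$ guesses, and start from the partition of $[n]$ into a single interval. In each round, we divide every interval longer than $L$ into $m$ parts that are as equal as possible, and apply Lemma \ref{lem:refine} to it. The intervals treated in one round are disjoint, so a round takes $\OO(n)$ guesses. After $j$ rounds, every interval has length at most $\max(L,\lceil n/m^j\rceil)$. Since $m\geq n^{1/21}$ for large $n$, we reach a chunking after at most $21$ rounds. \qed

\section{Conclusion}\label{sec:conclusion}

We have seen that adaptive edit distance queries can be made as informative as counting allows, up to a constant factor, for every alphabet. The method of \cite{Mar} thus applies beyond games whose feedback is additive from the start. It is enough that the feedback can be made additive, on a suitable set of queries, at a moderate cost. We have made no attempt to optimize constants, and our solution beats the simple one with $n+2$ queries only for very large $n$.

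Our static result is not known to be tight. For binary strings, the answer lies between $\Omega(n/\log n)$ and $2n+1$. The anchors of Section \ref{sec:separate} are found adaptively, and we do not know whether $o(n)$ static queries can suffice. Furthermore, the queries in Theorem \ref{thm:static} are longer than $n$. The theorem therefore gives no upper bound on the metric dimension of the Levenshtein graphs of \cite{RL}, where the queries must be vertices of the graph.

For $k>n$, our optimal solution uses queries of length up to $kn$. If only length $\OO(n)$ is allowed, then $\Omega(k/n)$ queries are needed just to try all letters, while Theorem \ref{thm:mm} gives $\OO(k)$. It is natural to ask whether the answer in this range is $\Theta(n+k/n)$, as it is for Mastermind with both black and white pegs \cite{Mar}.

Finally, it would be interesting to know whether Theorem \ref{thm:main} holds for other distances defined by alignments, such as the one given by the longest common subsequence. Our proof uses substitutions in an essential way, since they are what keeps the main diagonal close to optimal.

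\end{document}
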